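\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm-irr}{Irreducibility}
\newtheorem*{thm-red}{Reducibility}
\newtheorem*{thm-equiv}{Equivalence}
\numberwithin{equation}{section}

\newcommand{\bG}{{\partial\Gamma}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Boundary representations of hyperbolic groups on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

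\begin{document}

\begin{abstract}
  A non-elementary hyperbolic group acts by isometries on the
  $L^p$-spaces of the Patterson-Sullivan measure of any left-invariant
  hyperbolic metric quasi-isometric to a word metric. Garncarek proved
  that this representation is irreducible for $p=2$. We show that for
  a word metric it is irreducible for every $1<p<\infty$. For an
  $\alpha$-strongly hyperbolic metric of growth rate $\delta$ it is
  irreducible whenever $\abs{1-2/p}<\alpha/\delta$, and this bound
  cannot be enlarged: for every $p\ne2$ we construct reducible
  examples on free groups, with $\alpha/\delta$ arbitrarily close to
  $\abs{1-2/p}$. We also classify all these representations up to
  isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group acts on a measure space $(X,\mu)$ and preserves
the class of $\mu$. For every $1\le p<\infty$ the formula
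\begin{equation}\label{eq:def-pi}
  [\pi_p(g)f](\xi)=\Big(\frac{dg_*\mu}{d\mu}(\xi)\Big)^{1/p}f(g^{-1}\xi)
\end{equation}
then defines an isometric representation on the complex Banach space
$L^p(X,\mu)$. It is \emph{irreducible} if it has no proper nonzero
closed invariant subspace. The functions of integral zero form an
invariant subspace of $L^1$, so the question of irreducibility
concerns the range $1<p<\infty$.

Let $\Gamma$ be a non-elementary hyperbolic group, and let
$\cD(\Gamma)$ be the class of left-invariant hyperbolic metrics on
$\Gamma$ which are quasi-isometric to a word metric through the
identity. Each $d\in\cD(\Gamma)$ determines a Patterson-Sullivan
measure class on the Gromov boundary $\bG$, and hence the
\emph{boundary representations} $\pi_p$. Extending the work of Bader
and Muchnik \cite{BM}, Garncarek \cite{Ga} proved that $\pi_2$ is
always irreducible, and that it determines $d$ up to rough similarity,
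that is, up to scaling and a bounded additive error.

For $p\ne2$ there is a natural candidate for an invariant subspace,
the kernel of the Riesz (or Knapp-Stein) intertwining operator studied
by Boucher \cite{Bou} and by Boyer and Picaud \cite{BPi}. For a class
of metrics containing the strongly hyperbolic ones, Boyer and Paoli
\cite{BPa} showed that $\pi_p$ is irreducible exactly when this
operator is injective. Injectivity can be decided when the operator
can be diagonalized, as for the standard generators of a free group
\cite{FP} or for symmetric spaces of rank one, and it may fail. For a
cocompact lattice in $\mathrm{Sp}(n,1)$, $n\ge2$, it fails for
$p=2n+1$, which corresponds to the end of Kostant's complementary
series \cite{Ko}. (Such exponents have to be excepted from the
statement on lattices in \cite{BPa}.) Reducible $L^p$-representations
on boundaries of solvable groups appear in \cite{BHO}.

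In this work we prove injectivity without diagonalizing the operator.
Following Nica and \v{S}pakula \cite{NS}, we call a metric
\emph{$\alpha$-strongly hyperbolic} if its Gromov product satisfies
$e^{-\alpha(x,y)_o}\le e^{-\alpha(x,z)_o}+e^{-\alpha(z,y)_o}$ for all
$o,x,y,z$.

\begin{thm-irr}
  Let $d\in\cD(\Gamma)$ have exponential growth rate $\delta$, and let
  $1<p<\infty$. Then $\pi_p$ is irreducible in each of the following
  cases:
  \begin{enumerate}
  \item $d$ is the word metric of any finite generating set;
  \item $d$ is $\alpha$-strongly hyperbolic and
    $\abs{1-2/p}<\alpha/\delta$.
  \end{enumerate}
\end{thm-irr}

In the first case there are no exceptional exponents at all. One might
hope that the restriction in the second case is an artifact of the
proof. It is not.

\begin{thm-red}
  Let $1<p<\infty$ and $0<\alpha<\abs{1-2/p}$. There are a free group
  $\Gamma$ of finite rank and an $\alpha$-strongly hyperbolic metric
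  $d\in\cD(\Gamma)$ of growth rate $1$ for which $\pi_p$ is reducible.
\end{thm-red}

Thus $p=2$ is the only exponent for which Garncarek's irreducibility
theorem holds in its full generality. We do not decide the borderline
case $\abs{1-2/p}=\alpha/\delta$. The classification part of his
theorem, on the other hand, extends without restriction.

\begin{thm-equiv}
  Let $d,d'\in\cD(\Gamma)$ and $1<p,p'<\infty$. The associated
  representations $\pi_p$ and $\pi'_{p'}$ are intertwined by a bounded
  invertible operator if and only if $p=p'$ and the metrics are
  roughly similar.
\end{thm-equiv}

Our proof of irreducibility is a maximum principle. We use the group
to magnify a function from the kernel of the Riesz operator near a
Lebesgue point. The magnified functions are essentially positive away
from one point, which we may prescribe almost freely, and they
annihilate the range of the operator. This forces the quotient of two
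functions from the range to be, in an approximate sense, harmonic for
a nonlocal operator of order $\abs{1-2/p}$ with positive kernel. The
same magnification shows that the range contains functions whose
smoothness exceeds this order. Looking near a minimum of the quotient,
we find that it is constant, which is absurd.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls the facts about Patterson-Sullivan
measures that we use. In Section~\ref{sec:setting} we isolate a
regularity property shared by word metrics and strongly hyperbolic
metrics. Section~\ref{sec:shells} contains the estimates of matrix
coefficients, and extends the criterion of Boyer and Paoli to all of
$\cD(\Gamma)$. Irreducibility is proved in Section~\ref{sec:irr}, and
the classification in Section~\ref{sec:class}.
Section~\ref{sec:examples} discusses examples, including the reducible
ones.

\section{Preliminaries}\label{sec:prelim}

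In this section we fix the notation and list the known results on
which the paper relies.

\subsection{Estimates}

We use the conventions of \cite{Ga}. The symbols $\prec$, $\succ$,
$\asymp$ denote inequalities and equality up to a multiplicative
constant, and $\lesssim$, $\gtrsim$, $\approx$ denote the same up to
an additive constant. The letters $c$ and $C$ stand for positive
constants which may change from line to line.

\subsection{The boundary and its measures}\label{sec:facts}

Fix $d\in\cD(\Gamma)$. Rescaling $d$ does not affect its
Patterson-Sullivan measures, so \emph{from now on all metrics have
growth rate $1$}. A word metric is rescaled accordingly, and an
$\alpha$-strongly hyperbolic metric of growth rate $\delta$ becomes
$(\alpha/\delta)$-strongly hyperbolic.

We write $\abs g=d(1,g)$ and $\Gamma_n=\{g:\abs g\le n\}$. The Gromov
product $(x,y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$ is extended to
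$\Gamma\cup\bG$ as usual, and the base-point $z=1$ is omitted. We have
$(x,y)\gtrsim\min\{(x,z),(z,y)\}$, and
\begin{equation}\label{eq:move}
  \begin{gathered}
    (g^{-1},g^{-1}\xi)\approx\abs g-(g,\xi),\\
    (g^{-1}\xi,g^{-1}\eta)\approx(\xi,\eta)_g\approx(\xi,\eta)+\abs g-(g,\xi)-(g,\eta).
  \end{gathered}
\end{equation}
Fix a visual metric $d_\epsilon\asymp e^{-\epsilon(\cdot,\cdot)}$ of
diameter $1$ on $\bG$. Changing the Gromov product of boundary points
by a bounded amount, we assume that
$d_\epsilon=e^{-\epsilon(\cdot,\cdot)}$. We index balls
logarithmically, writing $B(\xi,n)=\{\eta:(\xi,\eta)\ge n\}$.

The following facts can be found in \cite[Sections 3, 4 and 7]{Ga},
which builds on \cite{BHM,Co}.

\begin{enumerate}
\item A \emph{Patterson-Sullivan measure} is a finite nonzero
  quasi-invariant measure $\mu$ on $\bG$ such that
  \[
    P_g(\xi):=\frac{dg_*\mu}{d\mu}(\xi)\asymp e^{2(g,\xi)-\abs g}.
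  \]
  Such measures exist, are ergodic, and are mutually equivalent with
  bounded densities. They satisfy $\mu(B(\xi,n))\asymp e^{-n}$ for
  $n\ge0$.
\item There is a symmetric function
  $\rho(\xi,\eta)\asymp e^{2(\xi,\eta)}$ for which $\rho\,d\mu^2$ is
  invariant, that is,
  \begin{equation}\label{eq:rho}
    \rho(g^{-1}\xi,g^{-1}\eta)P_g(\xi)P_g(\eta)=\rho(\xi,\eta)\quad\text{a.e.}
  \end{equation}
\item For $g\in\Gamma$ one can choose $\hat g\in\bG$ with
  $(g,\hat g)\approx\abs g$; let $\check g$ be the point chosen for
  $g^{-1}$. The \emph{shadow} $\Sigma(g)=B(\hat g,\abs g-C)$ has
  measure $\asymp e^{-\abs g}$, and $(g,\xi)\approx\abs g$ on it.
  Shadows of elements with $\abs g\approx R$ have overlap bounded
  independently of $R$.
\item If the constant $C$ is large, the annuli
  $A_R=\{g:R-C\le\abs g\le R+C\}$ satisfy $\abs{A_R}\asymp e^R$, and
  for a suitable $C'$ the sets
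  $B(\hat g,R/2-C')\times B(\check g,R/2-C')$ with $g\in A_R$ cover
  $\bG^2$ \cite[Proposition 4.5]{Ga}.
\item The representation $\pi_2$ is irreducible
  \cite[Theorem 6.2]{Ga}. Rough similarity of two metrics, equivalence
  of their measures, and unitary equivalence of their representations
  on $L^2$ are all the same condition \cite[Theorem 7.4]{Ga}.
\end{enumerate}
Since $\mu$ is doubling, the Lebesgue differentiation theorem and the
maximal theorem hold for it \cite[Theorems 1.8 and 2.2]{He}.

\subsection{Boundary representations}\label{sec:riesz}

Up to an isometric isomorphism, $\pi_p$ depends only on the class of
$\mu$. If $q$ is the exponent conjugate to $p$, then $\pi_q$ is dual
to $\pi_p$ under the bilinear pairing
$\langle f,\psi\rangle=\int f\psi\,d\mu$, so one is irreducible if and
only if the other is. Unless stated otherwise, we therefore assume
that
\[
  1<p<2,\qquad t=1/q=1-1/p,\qquad \beta=1-2t=2/p-1,\qquad \pi=\pi_p.
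\]
The \emph{Riesz operator} is
\[
  If(\xi)=\int K(\xi,\eta)f(\eta)\,d\mu(\eta),\qquad K=\rho^t.
\]
The functions $K(\xi,\cdot)$ are uniformly bounded in weak $L^{1/2t}$,
so $I\colon L^p\to L^q$ is bounded by the weak Young inequality
\cite[Theorem 6.36]{Fo}. It is symmetric, and \eqref{eq:rho} gives
$I\pi(g)=\pi_q(g)I$. Hence $\ker I$ is a closed invariant subspace, it
annihilates the range of $I$, and
\begin{equation}\label{eq:sym}
  \langle\pi(g)f,Ih\rangle=\langle\pi(g^{-1})h,If\rangle
  \qquad(f,h\in L^p).
\end{equation}
Summing over concentric balls shows that
$\int_{B(\xi,n)}K(\xi,\cdot)\,d\mu\prec e^{-\beta n}$. As
$K\succ1$, the function $\sigma=I\one$ satisfies $\sigma\asymp1$.

\section{The geometric setting}\label{sec:setting}

The Gromov product of a word metric need not extend continuously to
the boundary. In this section we show that $\rho$ can nevertheless be
chosen very regular, provided that regularity is measured by a
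sequence of partitions instead of the visual metric.

\subsection{Regular metrics}

Let $\alpha>0$. We call $d$ \emph{$\alpha$-regular} if there are a
choice of $\mu$ and $\rho$, a conull set $\Omega\subseteq\bG$, and
finite Borel partitions $\cP_0,\cP_1,\dots$ of $\Omega$, each refining
the previous one, with the properties below. Here $L=\log\rho$ is
symmetric and $L\approx2(\cdot,\cdot)$ everywhere on $\Omega^2$ off
the diagonal, balls are taken in $\Omega$, and $\cP_n(\xi)$ is the
atom containing $\xi$.
\begin{enumerate}
\item[(R1)] Every $A\in\cP_n$ contains a point $\xi_A$ with
  $B(\xi_A,n+C)\subseteq A\subseteq B(\xi_A,n-C)$.
\item[(R2)] If $\xi'\in\cP_m(\xi)$ and $m\ge(\xi,\eta)+C$, then
  \[
    \abs{L(\xi,\eta)-L(\xi',\eta)}\prec e^{-\alpha(m-(\xi,\eta))}.
  \]
\item[(R3)] If moreover $\eta'\in\cP_n(\eta)$ and
  $n\ge(\xi,\eta)+C$, then
  \[
    \abs{L(\xi,\eta)-L(\xi',\eta)-L(\xi,\eta')+L(\xi',\eta')}
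    \prec e^{-\alpha(m+n-2(\xi,\eta))}.
  \]
\end{enumerate}

Most points lie deep inside all their small atoms.

\begin{lemma}\label{lem:deep}
  Assume \textup{(R1)} and let $\theta>0$. For all large $n$, the set
  \[
    G_n=\{\xi: B(\xi,(1+\theta)m)\subseteq\cP_m(\xi)\text{ for all }m\ge n\}
  \]
  meets every atom of $\cP_n$ in a set of positive measure.
\end{lemma}

\begin{proof}
  Fix $A\in\cP_m$. Let $N_k$ be the union of those atoms of
  $\cP_{m+k}$ in $A$ which contain a point $\xi$ with
  $B(\xi,m+k)\not\subseteq A$. These sets decrease with $k$. If $l$ is
  a large constant and $A'\subseteq A$ is an atom of $\cP_{m+k}$, then
  by (R1) the atom $\cP_{m+k+l}(\xi_{A'})$ is disjoint from $N_{k+l}$
  and has measure at least $c\mu(A')$. Thus
  $\mu(N_{k+l})\le(1-c)\mu(N_k)$, and $\mu(N_k)\prec e^{-ck}\mu(A)$.
  It follows that the proportion of an atom of $\cP_n$ lying outside
  $G_n$ is $\prec\sum_{m\ge n}e^{-c\theta m}$.
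\end{proof}

To choose the measure we use a standard cohomological argument.

\begin{lemma}\label{lem:gauge}
  If Borel functions $c_g\asymp P_g$ satisfy
  $c_{gh}(\xi)=c_g(\xi)c_h(g^{-1}\xi)$ a.e., then they are the
  Radon-Nikodym derivatives of some Patterson-Sullivan measure.
\end{lemma}

\begin{proof}
  The function $w=\sup_hc_h/P_h$ satisfies $w\asymp1$ and
  $w(\xi)=w(g^{-1}\xi)c_g(\xi)/P_g(\xi)$. The measure $w^{-1}\mu$ is
  as required.
\end{proof}

\subsection{Strongly hyperbolic metrics}

For four points $x,x',y,y'$ put
\begin{equation}\label{eq:sums}
  \begin{gathered}
    s_1=d(x,y)+d(x',y'),\qquad s_2=d(x,y')+d(x',y),\\
    s_3=d(x,x')+d(y,y').
  \end{gathered}
\end{equation}
Expanding the Gromov products, we see that $d$ is $\alpha$-strongly
hyperbolic if and only if the three numbers $e^{\alpha s_i/2}$ always
satisfy the triangle inequalities.

\begin{proposition}\label{prop:strong}
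  An $\alpha$-strongly hyperbolic metric $d\in\cD(\Gamma)$ is
  $\alpha$-regular.
\end{proposition}

\begin{proof}
  The Gromov product has a continuous extension $(\cdot|\cdot)$ to
  $\Gamma\cup\bG$ \cite{NS}. By Lemma~\ref{lem:gauge} we may assume
  that $P_g(\xi)=e^{2(g|\xi)-\abs g}$, and then
  $\rho=e^{2(\cdot|\cdot)}$ satisfies \eqref{eq:rho}. Christ's dyadic
  cubes \cite[Theorem 11]{Ch} are nested partitions of a conull set
  satisfying (R1), once they are suitably reindexed.

  Strong hyperbolicity gives
  $\abs{e^{\alpha(s_2-s_1)/2}-1}\le e^{-\alpha(s_1-s_3)/2}$. In terms
  of Gromov products this yields
  \[
    \abs{(x|y)-(x'|y)-(x|y')+(x'|y')}\prec e^{-\alpha\Delta}
  \]
  whenever $\Delta=(x|x')+(y|y')-(x|y)-(x'|y')\ge1$. The estimate
  passes to the boundary by continuity. Taking $y'=1$ gives (R2). In
  the situation of (R3) we have $(\xi',\eta')\approx(\xi,\eta)$, so
  $\Delta\gtrsim m+n-2(\xi,\eta)$, and (R3) follows.
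\end{proof}

\subsection{Word metrics}

Here we use the finiteness properties of horofunctions, which go back
to Gromov and to Coornaert and Papadopoulos \cite{CP}. Several
horofunctions may lie over a typical boundary point, and we will
average over them.

\begin{proposition}\label{prop:word}
  A word metric is $\alpha$-regular for every $\alpha>0$.
\end{proposition}

\begin{proof}
  Let $\cH(\xi)$ be the set of pointwise limits of functions
  $d(\cdot,x_i)-\abs{x_i}$ with $x_i\to\xi$. It is nonempty, and each
  $b\in\cH(\xi)$ satisfies $b(1)=0$ and
  $b(y)\approx\abs y-2(y,\xi)$. For each $n$, only finitely many
  functions on $\Gamma_n$ occur as restrictions of such limits. The
  formula $(x^{-1}b)(z)=b(xz)-b(x)$ defines a bijection
  $\cH(\xi)\to\cH(x^{-1}\xi)$.

  We claim that for every $k$ there is $R$ with the following
  property:
  \begin{itemize}
  \item[$(*)$] if $\abs x\ge n$, $(x,\xi)\ge\abs x-k$ and
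    $b\in\cH(\xi)$, then $b|_{\Gamma_n}$ is determined by $x$ and
    $(x^{-1}b)|_{\Gamma_R}$.
  \end{itemize}
  Indeed, for $y\in\Gamma_n$ we have
  $(x,y)\gtrsim\min\{(x,\xi),(y,\xi)\}\ge(y,\xi)-k$, so
  $(y,\xi)_x\lesssim2k$. Geodesics from $y$ to points near $\xi$
  therefore pass within a bounded distance $R$ of $x$, and
  \[
    b(y)-b(x)=\min_{z\in\Gamma_R}\big(d(y,xz)+(x^{-1}b)(z)\big).
  \]
  Since $b(1)=0$, this proves $(*)$.

  Taking $x$ far along a ray to $\xi$, we deduce that
  $\abs{\cH(\xi)}$ is bounded. The set of $\xi$ over which a given
  restriction to $\Gamma_n$ occurs is closed, so all the objects below
  are Borel. By ergodicity, $\abs{\cH(\xi)}$ equals a constant $N$ on
  an invariant conull set, to which we restrict. Put
  \[
    c_g(\xi)=\exp\Big(-\frac1N\sum_{b\in\cH(\xi)}b(g)\Big),\qquad
    L(\xi,\eta)=-\frac1{N^2}\sum_{b\in\cH(\xi)}\sum_{b'\in\cH(\eta)}\min_\Gamma(b+b').
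  \]
  Lemma~\ref{lem:gauge} lets us assume that $P_g=c_g$. Suppose that
  $b$ and $b'$ come from sequences $x_i\to\xi$ and $y_i\to\eta$, where
  $\xi\ne\eta$. Then $b+b'\ge\limsup(-2(x_i,y_i))$, with equality at
  any point lying on infinitely many geodesics $[x_i,y_i]$. Hence the
  minimum of $b+b'$ is $\approx-2(\xi,\eta)$, and it is attained in
  $\Gamma_{(\xi,\eta)+C}$. It follows that $L\approx2(\cdot,\cdot)$,
  and $\rho=e^L$ satisfies \eqref{eq:rho} by direct substitution.

  Let $\cP_n$ be the partition according to the multiset
  $\{b|_{\Gamma_n}:b\in\cH(\xi)\}$. Evaluating horofunctions on a ray
  to $\xi$ shows that $(\xi,\xi')\gtrsim n$ for $\xi'\in\cP_n(\xi)$.
  By the location of the minima, $L$ is constant on
  $\cP_m(\xi)\times\cP_m(\eta)$ when $m\ge(\xi,\eta)+C$. So the
  left-hand sides in (R2) and (R3) vanish.

  It remains to find the inner balls in (R1). Given $A\in\cP_n$,
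  choose $x$ with $n\le\abs x\approx n$ and $(x,\xi)\approx\abs x$ on
  $A$. By \eqref{eq:move}, $(x^{-1},\zeta)\approx0$ for
  $\zeta\in x^{-1}A$. If $R$ is large, the same estimate holds on
  $\cP_R(\zeta)$, with a constant independent of $R$. For a
  sufficiently large fixed $R$, property $(*)$ now shows that
  $x^{-1}A$ is a union of atoms of $\cP_R$. Since
  $\mu(A)\asymp e^{-n}\mu(x^{-1}A)$, every non-null atom of $\cP_n$
  has measure $\succ e^{-n}$.

  Let $\zeta$ be a density point of a non-null atom $A'\in\cP_R$. If
  $n\ge R$ and $B(\zeta,n)\setminus A'$ is non-null, then
  $B(\zeta,n-C)\setminus A'$ contains a non-null atom of $\cP_n$. This
  is impossible for large $n$, so $A'$ contains a ball up to a null
  set. As $\cP_R$ is finite, for every non-null $A\in\cP_n$ the set
  $x^{-1}A$ contains some $B(\zeta,C)$ up to a null set, with a
  uniform $C$. By \eqref{eq:move}, $A$ then contains
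  $B(x\zeta,n+C')$ up to a null set. Discarding countably many null
  sets, we obtain (R1).
\end{proof}

\section{Shadows and shells}\label{sec:shells}

In this section $d\in\cD(\Gamma)$ is arbitrary. We show that the two
ends of a random element of $A_R$ can be placed in any two sets of
positive measure, and use this to describe typical matrix
coefficients.

\subsection{Random shadows}

Let $\PP_R$ be the law of the following random triple $(g,\xi,\eta)$.
The element $g$ is uniform in $A_R$. Given $g$, the points $\xi$ and
$\eta$ are independent, and distributed according to the normalized
restrictions of $\mu$ to $\Sigma(g)$ and $\Sigma(g^{-1})$. This law is
invariant under $(g,\xi,\eta)\mapsto(g^{-1},\eta,\xi)$.

\begin{lemma}\label{lem:random}
  The laws of $\xi$ and $\eta$ are $\prec\mu$ uniformly in $R$, and
  for all measurable $E,E'\subseteq\bG$ we have
  \[
    \liminf_{R\to\infty}\PP_R(\xi\in E,\ \eta\in E')\succ\mu(E)\mu(E').
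  \]
\end{lemma}

\begin{proof}
  The first claim follows from the bounded overlap of shadows. For
  continuous $u,v\colon\bG\to[0,1]$, the cover in
  Section~\ref{sec:facts}(4) gives
  \[
    \int u\,d\mu\int v\,d\mu\prec e^{-R}\sum_{g\in A_R}u(\hat g)v(\check g)+o(1)
    \prec\int u(\xi)v(\eta)\,d\PP_R+o(1).
  \]
  By the first claim we may pass to indicator functions, approximating
  them in $L^1(\mu)$.
\end{proof}

\subsection{Shells}

For integers $0\le j\le\abs g$ define the \emph{shells}
\[
  S_j(g)=\{\zeta\in\bG:j\le(g,\zeta)<j+1\}.
\]
They partition $\bG$, and $P_g\asymp e^{2j-\abs g}$ on $S_j(g)$. By
\eqref{eq:move} there is a constant $C_1$ such that for
$\xi\in\Sigma(g)$ and $\eta\in\Sigma(g^{-1})$
\begin{equation}\label{eq:shell-balls}
  S_j(g)\subseteq B(\xi,j-C_1),\qquad
  g^{-1}S_j(g)\subseteq B(\eta,\abs g-j-C_1).
\end{equation}
For $f\in L^r$ and $n\ge0$ put
\[
  [f]^r_{\eta,n}=\Big(e^n\int_{B(\eta,n-C_1)}\abs f^r\,d\mu\Big)^{1/r}.
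\]
For almost every $\eta$ this is bounded in $n$, and
$[f-f(\eta)]^r_{\eta,n}\to0$ as $n\to\infty$. Since the $L^p$-norm of
$\pi(g)f$ on a set $S$ equals that of $f$ on $g^{-1}S$, we get from
\eqref{eq:shell-balls}
\begin{equation}\label{eq:shell}
  \norm{\pi(g)f}_{L^p(S_j(g))}\le e^{-(1-t)(\abs g-j)}[f]^p_{\eta,\abs g-j},
  \qquad
  \norm{\psi}_{L^q(S_j(g))}\le e^{-tj}[\psi]^q_{\xi,j}.
\end{equation}
H\"older's inequality on each shell then gives
\begin{equation}\label{eq:coeff}
  \abs{\langle\pi(g)f,\psi\rangle}\le e^{-t\abs g}
  \sum_{j\le\abs g}e^{-\beta(\abs g-j)}[f]^p_{\eta,\abs g-j}[\psi]^q_{\xi,j}.
\end{equation}
Put $\Xi(g)=\langle\pi(g)\one,\sigma\rangle$. Then
$\Xi(g)=\Xi(g^{-1})$ by \eqref{eq:sym}, and
$\Xi(g)\asymp e^{-t\abs g}$. Here the upper bound is \eqref{eq:coeff},
and the lower bound comes from integrating over $\Sigma(g)$ only.

\begin{proposition}\label{prop:asymp}
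  For $f\in L^p$ and $\psi\in L^q$, the difference
  \[
    \frac{\langle\pi(g)f,\psi\rangle}{\Xi(g)}
    -\frac{If(\eta)}{\sigma(\eta)}\,\frac{\psi(\xi)}{\sigma(\xi)}
  \]
  tends to $0$ in $\PP_R$-probability as $R\to\infty$.
\end{proposition}

\begin{proof}
  Let $\psi_\xi=\psi-\psi(\xi)\sigma/\sigma(\xi)$. For almost every
  $\xi$ we have $[\psi_\xi]^q_{\xi,j}\to0$ as $j\to\infty$. By
  \eqref{eq:coeff}, $\abs{\langle\pi(g)f,\psi_\xi\rangle}/\Xi(g)$ is
  at most the product of an almost everywhere finite function of
  $\eta$ and a function of $\xi$ which tends to $0$ almost everywhere
  as $R\to\infty$. Hence, by Lemma~\ref{lem:random},
  \[
    \frac{\langle\pi(g)f,\psi\rangle}{\Xi(g)}
    -\frac{\psi(\xi)}{\sigma(\xi)}\,\frac{\langle\pi(g)f,\sigma\rangle}{\Xi(g)}\longrightarrow0
  \]
  in probability. By \eqref{eq:sym},
  $\langle\pi(g)f,\sigma\rangle=\langle\pi(g^{-1})\one,If\rangle$.
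  Applying the last display to the triple $(g^{-1},\eta,\xi)$ and the
  functions $\one$ and $If$, we see that
  $\langle\pi(g)f,\sigma\rangle/\Xi(g)-If(\eta)/\sigma(\eta)\to0$ in
  probability. The two limits together give the claim.
\end{proof}

The next statement is the criterion of \cite{BPa}, now without any
continuity assumption on the Gromov product.

\begin{corollary}\label{cor:criterion}
  The representation $\pi$ is irreducible if and only if $I$ is
  injective on $L^p$.
\end{corollary}

\begin{proof}
  The subspace $\ker I$ is closed, invariant and proper. Conversely,
  if $If\ne0$ and $\psi\ne0$, then by Proposition~\ref{prop:asymp} and
  Lemma~\ref{lem:random} the coefficient $\langle\pi(g)f,\psi\rangle$
  does not vanish identically. By the Hahn-Banach theorem, every
  $f\notin\ker I$ is cyclic.
\end{proof}

\section{The boundary representations}\label{sec:irr}

We now prove irreducibility. Throughout this section we assume that
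$d$ is $\alpha$-regular with $\alpha>\beta$, and, aiming at a
contradiction, that $\ker I\ne0$. Fix $\gamma$ and $\theta>0$ with
\[
  (1+\theta)\beta<\gamma<\alpha,\qquad\gamma\le\beta+\epsilon,
\]
and let $G_n$ be the sets from Lemma~\ref{lem:deep}. Put
$J_n=\lceil(1+\theta)n+C_1\rceil$ and
$m(j)=\lfloor(j-C_1)/(1+\theta)\rfloor$. By \eqref{eq:shell-balls},
\begin{equation}\label{eq:shell-atom}
  S_j(g)\cap\Omega\subseteq\cP_{m(j)}(\xi)
  \qquad\text{for }\xi\in G_n\cap\Sigma(g)\text{ and }j\ge J_n.
\end{equation}

\subsection{Magnifying the kernel}

\begin{lemma}\label{lem:magnify}
  For every set $E$ of positive measure there are $g_i\in\Gamma$ with
  $\abs{g_i}\to\infty$, points $\xi_i\in E\cap\Sigma(g_i)$, and real
  functions $f_i\in\ker I$ such that
  \begin{enumerate}
  \item $\int_{S_j(g_i)}\abs{f_i}\,d\mu\prec e^{\beta j}$ for all $i$
    and $j$;
  \item $f_i=F_i+r_i$, where $F_i\asymp e^{2(1-t)j}$ on $S_j(g_i)$,
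    and $\norm{r_i}_{L^p(S_j(g_i))}\to0$ as $i\to\infty$ for each
    fixed $j$.
  \end{enumerate}
  The implied constants do not depend on $E$.
\end{lemma}

\begin{proof}
  Since $K$ is real, $\ker I$ contains a nonzero real function $f$.
  After multiplying $f$ by a scalar and using Egorov's theorem, we
  find a set $E'$ of positive measure on which $1\le f(\eta)\le2$, the
  numbers $[f]^p_{\eta,n}$ are uniformly bounded, and
  $[f-f(\eta)]^p_{\eta,n}\to0$ uniformly. Both $f$ and $E'$ are chosen
  independently of $E$.

  Lemma~\ref{lem:random} provides $g_i$ with $\abs{g_i}\to\infty$, and
  points $\xi_i\in E\cap\Sigma(g_i)$ and
  $\eta_i\in E'\cap\Sigma(g_i^{-1})$. Put
  \[
    f_i=e^{(1-t)\abs{g_i}}\pi(g_i)f,\qquad
    F_i=f(\eta_i)e^{(1-t)\abs{g_i}}P_{g_i}^{1-t}.
  \]
  Estimate \eqref{eq:shell} for $f$, together with
  $\mu(S_j(g_i))^{1/q}\prec e^{-tj}$, gives (1). The same estimate for
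  $f-f(\eta_i)$ gives (2).
\end{proof}

\subsection{Smooth functions in the range}

For $U\subseteq\bG$ and a real function $u$ define
\[
  \norm u_U=\norm u_{L^\infty(U)}
  +\sup_{m\ge0}\,\max_{A\in\cP_m}e^{\gamma m}\essosc_{A\cap U}u,
\]
and call $u$ \emph{smooth on $U$} if $\norm u_U<\infty$. In general
the operator $I$ gains only the exponent $\beta$, which is too little
for us. The existence of a kernel improves this to $\gamma$ for
suitable functions.

\begin{lemma}\label{lem:local}
  There are an open ball $U$ and a bounded function $h\ge0$ such that
  $h\asymp1$ on $U$ and $Ih$ is smooth on $U$.
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:magnify} to $E=G_n$ for some fixed large $n$.
  We may assume that the points $\xi_i$ converge, and lie in a small
  ball $V$ centered at their limit. Let $U$ be an open ball at
  positive distance from $V$. By \eqref{eq:shell-balls}, for large $i$
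  the complement $V^c$ is covered by the shells $S_j(g_i)$ with $j$
  bounded. By Lemma~\ref{lem:magnify}(2), a subsequence of
  $f_i\one_{V^c}$ converges weakly in $L^p$ to a function $h$ which
  vanishes on $V$ and satisfies $h\asymp1$ on $V^c$.

  Since $If_i=0$, on $U$ we have
  \begin{equation}\label{eq:far}
    -I(f_i\one_{V^c})=K(\cdot,\xi_i)\int_Vf_i\,d\mu
    +\int_V\big(K(\cdot,\eta)-K(\cdot,\xi_i)\big)f_i(\eta)\,d\mu(\eta).
  \end{equation}
  The Gromov product is bounded on $U\times V$. Thus (R2) and (R3)
  give, for $\eta,\eta'\in V$,
  \[
    \norm{K(\cdot,\eta)}_U\prec1,\qquad
    \norm{K(\cdot,\eta)-K(\cdot,\eta')}_U\prec e^{-\alpha m}
    \quad\text{if }\eta'\in\cP_m(\eta).
  \]
  By \eqref{eq:shell-atom} and Lemma~\ref{lem:magnify}(1), the last
  term of \eqref{eq:far} has norm
  \[
    \prec\sum_{j<J_n}e^{\beta j}+\sum_{j\ge J_n}e^{\beta j-\alpha m(j)}<\infty,
  \]
  uniformly in $i$. The left-hand side of \eqref{eq:far} is bounded in
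  $L^q$, and $K(\cdot,\xi_i)\asymp1$ on $U$, so the numbers
  $\int_Vf_i\,d\mu$ are bounded too. Hence
  $\norm{I(f_i\one_{V^c})}_U$ is bounded. Balls of the norm
  $\norm\cdot_U$ are convex and closed in $L^q(U)$, hence weakly
  closed, and so $\norm{Ih}_U<\infty$.
\end{proof}

\begin{lemma}\label{lem:global}
  The range of $I$ contains two non-proportional functions
  $\psi_1,\psi_2\asymp1$ which are smooth on $\bG$.
\end{lemma}

\begin{proof}
  Take $U$ and $h$ from Lemma~\ref{lem:local}. Let $\chi\ge0$ be a
  nonzero $d_\epsilon$-Lipschitz function with compact support in $U$,
  and put $\psi=I(\chi h)$. Clearly $\psi\asymp1$, with constants
  depending on $\chi$. For $\zeta'\in\cP_m(\zeta)$ with $m$ large we
  write
  \begin{multline*}
    \psi(\zeta)-\psi(\zeta')=\chi(\zeta)\big(Ih(\zeta)-Ih(\zeta')\big)\\
    +\int\big(K(\zeta,\eta)-K(\zeta',\eta)\big)\big(\chi(\eta)-\chi(\zeta)\big)h(\eta)\,d\mu(\eta).
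  \end{multline*}
  If $\chi(\zeta)\ne0$, then $\cP_m(\zeta)\subseteq U$, so the first
  term is $\prec e^{-\gamma m}$ in absolute value, outside a null set.
  By (R2), the part of the integral over $j\le(\zeta,\eta)<j+1$, where
  $j\le m-C$, is bounded by a constant times
  \[
    e^{2tj}e^{-\alpha(m-j)}\cdot e^{-\epsilon j}\cdot e^{-j}
    \le e^{-\gamma j-\alpha(m-j)}.
  \]
  These terms sum to $\prec e^{-\gamma m}$. The remaining part lies in
  $B(\zeta,m-C')\cap B(\zeta',m-C')$ and contributes
  $\prec e^{-\epsilon m}e^{-\beta m}\le e^{-\gamma m}$. Thus $\psi$ is
  smooth on $\bG$.

  Now take distinct $\zeta_1,\zeta_2\in U$, and functions $\chi_k$ as
  above, supported in $B(\zeta_k,n)$ and satisfying
  $\int\chi_kh\,d\mu=1$. Uniformly in large $n$, the function
  $\psi_k=I(\chi_kh)$ is $\succ e^{2tn}$ on $B(\zeta_k,n)$ and
  $\prec1$ on the other ball. So $\psi_1$ and $\psi_2$ are not
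  proportional when $n$ is large.
\end{proof}

\subsection{Irreducibility}

\begin{theorem}\label{thm:irr}
  If $d\in\cD(\Gamma)$ is $\alpha$-regular, $1<p<\infty$ and
  $\abs{1-2/p}<\alpha$, then $\pi_p$ is irreducible.
\end{theorem}

\begin{proof}
  The case $p=2$ is Garncarek's theorem, and by duality we may assume
  that $p<2$. If $\pi$ is reducible, then $\ker I\ne0$ by
  Corollary~\ref{cor:criterion}, and the preceding lemmas apply. The
  function $u=\psi_1/\psi_2$ is smooth on $\bG$ and nonconstant. Let
  $u_0=\essinf u$. After discarding a null set, we have $u\ge u_0$
  everywhere, and $\abs{u(\zeta)-u(\zeta')}\prec e^{-\gamma m}$
  whenever $\zeta'\in\cP_m(\zeta)$.

  Let $n$ be large; the constants below do not depend on it. There is
  an atom $A\in\cP_n$ on which $u-u_0\prec e^{-\gamma n}$. By
  Lemma~\ref{lem:deep} we may apply Lemma~\ref{lem:magnify} to
  $E=A\cap G_n$. The function
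  $(u-u(\xi_i))\psi_2=\psi_1-u(\xi_i)\psi_2$ lies in the range of $I$,
  and therefore
  \begin{equation}\label{eq:harmonic}
    \int(u-u(\xi_i))\,\psi_2f_i\,d\mu=0.
  \end{equation}
  Let $Y_i$ be the union of the shells $S_j(g_i)$ with $j<J_n$, and
  put $\kappa=\gamma-(1+\theta)\beta>0$. By \eqref{eq:shell-atom} and
  Lemma~\ref{lem:magnify}(1),
  \[
    \int_{Y_i^c}\abs{u-u(\xi_i)}\,\psi_2\abs{f_i}\,d\mu
    \prec\sum_{j\ge J_n}e^{\beta j-\gamma m(j)}\prec e^{-\kappa n}.
  \]
  Since $\xi_i\in A$, we also have
  \[
    \int_{Y_i}(u(\xi_i)-u_0)\,\psi_2\abs{f_i}\,d\mu
    \prec e^{-\gamma n}\sum_{j<J_n}e^{\beta j}\prec e^{-\kappa n}.
  \]
  So \eqref{eq:harmonic} yields
  \[
    \int_{Y_i}(u-u_0)\,\psi_2f_i\,d\mu\le Ce^{-\kappa n}.
  \]
  On the other hand, $u-u_0\ge0$, $F_i\succ1$, and $r_i\to0$ in
  $L^p(Y_i)$. Hence the left-hand side is at least
  $c\int_{Y_i}(u-u_0)\,d\mu-o(1)$ as $i\to\infty$. Finally,
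  $\mu(Y_i^c)\prec e^{-n}$ by \eqref{eq:shell-balls}, and we obtain
  \[
    \int_\bG(u-u_0)\,d\mu\prec e^{-\kappa n}+e^{-n}.
  \]
  Letting $n\to\infty$ shows that $u$ is constant, a contradiction.
\end{proof}

Together with Propositions~\ref{prop:strong} and~\ref{prop:word}, this
proves the irreducibility theorem stated in the Introduction.

\section{Classification}\label{sec:class}

We return to arbitrary metrics in $\cD(\Gamma)$, and reduce the
classification to the case $p=2$ by comparing the decay of matrix
coefficients. Objects associated with a second metric $d'$ are marked
with a prime.

\begin{theorem}\label{thm:class}
  Let $1<p,p'<\infty$. The representations $\pi_p$ and $\pi'_{p'}$ are
  intertwined by a bounded invertible operator if and only if $p=p'$
  and $d$, $d'$ are roughly similar.
\end{theorem}

\begin{proof}
  Roughly similar metrics have equivalent measures, which gives one
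  implication. Conversely, let $T$ be an invertible intertwiner.
  Infinite-dimensional $L^p$-spaces with different exponents are
  distinguished by type and cotype, so $p=p'$. For $p=2$, the polar
  decomposition of $T$ gives a unitary equivalence, and \cite{Ga}
  applies. By duality we may now assume that $p<2$.

  Put $\psi=T^*\sigma'\ne0$ and $\psi'=I'T\one$. By \eqref{eq:sym} for
  $d'$,
  \[
    a(g):=\langle\pi(g)\one,\psi\rangle=\langle\pi'(g)T\one,\sigma'\rangle
    =\langle\pi'(g^{-1})\one,\psi'\rangle.
  \]
  By Proposition~\ref{prop:asymp} and Lemma~\ref{lem:random}, there is
  $c>0$ such that for large integers $R$ the set
  $X_R=\{g\in A_R:\abs{a(g)}\ge ce^{-tR}\}$ has at least $ce^R$
  elements.

  Let $M(\zeta)=\sup_n[\psi']^1_{\zeta,n}$, computed for $d'$. By the
  maximal theorem, $M\in L^q(\mu')$. Summing over the shells of
  $g^{-1}$ for $d'$ gives $\abs{a(g)}\prec e^{-t\abs g'}M(\zeta)$ for
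  all $\zeta\in\Sigma'(g^{-1})$. By the bounded overlap of shadows,
  the number of $g\in X_R$ with $R+j\le\abs g'<R+j+1$ is therefore
  \[
    \prec e^R\cdot e^j\mu'\{M\ge c'e^{tj}\}.
  \]
  As $t=1/q$, the second factor is summable over $j\in\mathbb Z$.
  Hence $\succ e^R$ elements $g\in A_R$ satisfy $\abs g'\approx R$.

  For such $g$, both $\Sigma(g)$ and $\Sigma'(g)$ lie in
  $B(\hat g,R-C)$. This follows from \eqref{eq:move}, because
  boundedness of a Gromov product does not depend on the metric in
  $\cD(\Gamma)$ \cite[Section 3.1]{Ga}. Suppose that $\mu$ and $\mu'$
  are mutually singular. For any $\varepsilon>0$ there are disjoint
  compact sets $F,F'$ with $\mu(F^c),\mu'(F'^c)<\varepsilon$. For
  large $R$, each of our elements has $\Sigma(g)\subseteq F^c$ or
  $\Sigma'(g)\subseteq F'^c$, so there are $\prec\varepsilon e^R$ of
  them. This is a contradiction for small $\varepsilon$. Being
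  ergodic, the two measures are therefore equivalent, and the metrics
  are roughly similar by \cite[Theorem 7.4]{Ga}.
\end{proof}

\section{Examples}\label{sec:examples}

We first apply the irreducibility theorem to two familiar classes of
metrics, and then show that its range is optimal.

\subsection{Negatively curved manifolds and Green metrics}

By \cite{NS}, every CAT$(-1)$ space is $1$-strongly hyperbolic. If
$\Gamma$ is the fundamental group of a closed manifold of curvature at
most $-1$ and volume entropy $\delta$, then $\pi_p$ is thus
irreducible whenever $\abs{1-2/p}<1/\delta$. The same holds for a
torsion-free convex cocompact group of isometries of a proper
CAT$(-1)$ space with critical exponent $\delta$, and when $\delta\le1$
this covers all $1<p<\infty$.

The Green metric of a finitely supported symmetric generating random
walk on a hyperbolic group is strongly hyperbolic for some $\alpha$
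\cite{NS}, and the harmonic measure lies in its Patterson-Sullivan
class \cite{BHM}. So the representation on $L^p$ of the Poisson
boundary is irreducible for all $p$ in a neighborhood of $2$.

\subsection{Reducible boundary representations}

The metric below is chosen so that $e^{-t\abs g}$ is essentially the
free product of two spherical functions. Such products of positive
definite functions were introduced by Bo\.zejko \cite{Boz}.

\begin{theorem}\label{thm:red}
  Let $1<p<\infty$ and $0<\alpha_0<\abs{1-2/p}$. On every free group
  $\Gamma$ of sufficiently large even rank there is an
  $\alpha_0$-strongly hyperbolic metric $d\in\cD(\Gamma)$ of growth
  rate $1$ for which $\pi_p$ is reducible.
\end{theorem}

\begin{proof}
  By duality we may assume that $p<2$. Let $H$ be a free group of rank
  $(Q+1)/2$, where $Q$ is large and odd, and let $\norm h$ denote the
  standard word length. For $s\in[1/4,3/4]$ put
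  \[
    r=(s/Q)^t,\qquad\vartheta=\frac1{Qr^2}=Q^{-\beta}s^{-2t},\qquad
    a=\frac{Q-\vartheta}{(Q+1)(1-\vartheta)},
  \]
  and
  \[
    \varphi(h)=r^{\norm h}\big(a+(1-a)\vartheta^{\norm h}\big).
  \]
  This is a radial eigenfunction of the adjacency operator of the tree
  with $\varphi(1)=1$, that is, a spherical function \cite{FP}.
  Therefore the average of $\varphi(h^{-1}h')$ over all $h'$ of a
  given length equals $\varphi(h)\varphi(h')$.

  As $Q\to\infty$ we have $\vartheta\to0$ and $a\to1$ uniformly in
  $s$. Hence $\varphi>0$, and $\sum_{h\ne1}\varphi(h)^q\to s/(1-s)$
  uniformly in $s$. For large $Q$ we may thus fix $s$ so that
  \begin{equation}\label{eq:normalization}
    \sum_{h\ne1}\varphi(h)^q=1.
  \end{equation}

  Let $\Gamma=H_1*H_2$ be the free product of two copies of $H$. For
  $g=h_1\cdots h_k$, written as a product of nontrivial syllables from
  alternating factors, put $\ell(g)=-q\sum_i\log\varphi(h_i)$. Define
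  $d(x,y)=\ell(x^{-1}y)+1$ for $x\ne y$, and $d(x,x)=0$.

  We first check the properties of $d$. A syllable of length $n$
  contributes $\lambda n+\varepsilon_n$ to $\ell$, where
  $\lambda=\log(Q/s)$ and
  $\varepsilon_n=-q\log(a+(1-a)\vartheta^n)$. We have
  $\varepsilon_0=0$ and
  $\abs{\varepsilon_n-\varepsilon_\infty}\le\tau\vartheta^n$, where
  $\tau\to0$ as $Q\to\infty$. So $\ell$ is comparable to the word
  length, and $\ell(gg')=\ell(g)+\ell(g')+O(\tau)$ whenever the
  product $gg'$ involves no cancellation. For large $Q$ it follows
  that $d$ is a metric quasi-isometric to the word metric. By
  \eqref{eq:normalization}, the series $\sum_ge^{-z\ell(g)}$ converges
  exactly for $z>1$, so the growth rate is $1$.

  Define $\alpha$ by $\vartheta=e^{-\alpha\lambda}$. Then
  $\alpha\to\beta$ as $Q\to\infty$. We claim that $d$ is
  $\alpha$-strongly hyperbolic for large $Q$, and hence also
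  $\alpha_0$-strongly hyperbolic. For quadruples with a repeated point
  this follows from the triangle inequality. Four distinct points can
  be labeled so that in the Cayley tree the segments $[x,x']$ and
  $[y,y']$ have no common edge, and are joined by a possibly empty
  path reading a word $w$. In the notation \eqref{eq:sums},
  \begin{equation}\label{eq:four}
    s_1-s_3=2\ell(w)+O(\tau),\qquad s_1-s_2=O(\tau e^{-\alpha\ell(w)}).
  \end{equation}
  The first estimate, and the second one for empty $w$, follow from
  the almost additivity of $\ell$. If $w$ has at least two syllables,
  then $s_1=s_2$. If $w$ is a single syllable of length $n$, all terms
  in $s_1-s_2$ cancel except for an alternating sum of four numbers
  $\varepsilon_m$ with $m\ge n$, which is $O(\tau\vartheta^n)$. This
  proves \eqref{eq:four}. For small $\tau$, these estimates imply the
  triangle inequalities for the numbers $e^{\alpha s_i/2}$, as
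  claimed. In particular $d\in\cD(\Gamma)$.

  Let $\Omega_k\subseteq\bG$ be the set of infinite words with
  infinitely many syllables, the first of which lies in $H_k$. By
  \eqref{eq:normalization} there is a measure $\mu$ on
  $\Omega_1\cup\Omega_2$, with $\mu(\Omega_1)=\mu(\Omega_2)=1$, for
  which the syllables are independent and have law $\varphi^q$. If
  $\xi_n$ is the product of the first $n$ syllables of $\xi$, then the
  corresponding cylinder has measure $e^{-\ell(\xi_n)}$. Consequently
  \[
    P_g(\xi)=\lim_ne^{\ell(\xi_n)-\ell(g^{-1}\xi_n)}\asymp e^{2(g,\xi)-\abs g},
  \]
  so $\mu$ is a Patterson-Sullivan measure, and \eqref{eq:rho} holds
  for
  \[
    \rho(\xi,\eta)=\lim_ne^{\ell(\xi_n)+\ell(\eta_n)-\ell(\xi_n^{-1}\eta_n)}.
  \]
  Thus $K=1$ on $\Omega_1\times\Omega_2$. If $\xi=h\xi'$ and
  $\eta=h'\eta'$ have first syllables $h,h'$ in the same factor, then
  \[
    K(\xi,\eta)=
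    \begin{cases}
      \varphi(h^{-1}h')/\big(\varphi(h)\varphi(h')\big)&\text{if }h\ne h',\\
      \varphi(h)^{-2}K(\xi',\eta')&\text{if }h=h'.
    \end{cases}
  \]

  For $\xi\in\Omega_k$ let $v(\xi)=I\one_{\Omega_k}(\xi)$. This is a
  bounded function. The averaging property of $\varphi$ and
  \eqref{eq:normalization} give
  \[
    \sum_{h'\ne1}\frac{\varphi(h^{-1}h')}{\varphi(h)\varphi(h')}\,\varphi(h')^q
    =\sum_{h'\ne1}\varphi(h')^q=1,
  \]
  and the term $h'=h$ of the first sum is $\varphi(h)^{q-2}$.
  Therefore
  \[
    v(h\xi')=1-\varphi(h)^{q-2}+\varphi(h)^{q-2}v(\xi').
  \]
  Since $q>2$ and $\sup_{h\ne1}\varphi(h)<1$, taking the supremum of
  $\abs{v-1}$ shows that $v=1$. As also $I\one_{\Omega_k}=1$ on the
  other half of the boundary, we get
  $I\one_{\Omega_1}=I\one_{\Omega_2}=\one$. Hence
  $\one_{\Omega_1}-\one_{\Omega_2}$ lies in $\ker I$, and $\pi_p$ is
  reducible.
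\end{proof}

\end{document}
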